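# Symplectic manifolds with smooth torus actions and no symplectic circle actions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper decides whether a closed symplectic manifold with a nontrivial circle action must also have a symplectic circle action, when both the action and the symplectic form are allowed to change.

The problem grew out of Baldridge's study [B1] of 4-manifolds with free circle actions, and in dimension 4 the answer is yes. Baldridge [B2] treated actions with fixed points. Friedl and Vidussi [FV1, FV2] treated free actions, answering Question 1 of [B1]. Chen [C] and Bowden [Bo] treated the remaining actions without fixed points.

We show that the answer is no in every higher dimension, even for projective varieties with a great deal of smooth symmetry.

**Theorem 1.** *For every $n\ge 3$ there is a simply connected smooth projective variety $M$ of complex dimension $n$ with the following properties.*

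1. *A torus of rank $2\lfloor n/2\rfloor$ acts smoothly and effectively on $M$.*
2. *No symplectic form on $M$ is preserved by a nontrivial circle action.*

*One may take $M=Z^k$ if $n=2k$, and $M=\mathbb P(TZ)\times Z^{k-1}$ if $n=2k+1$. Here $Z\subset\mathbb{CP}^3$ is a smooth surface of odd degree $d\geq 5$, with $d$ sufficiently large when $n$ is odd.*

Statement (2) concerns all symplectic forms, with any cohomology class, Chern classes and orientation. For even $n$ the rank in (1) is the largest possible on a $2n$-manifold with nonzero Euler characteristic.

The closest earlier work is that of Hajduk, Pawałowski and Tralle [HPT]. They constructed smooth circle actions on symplectic manifolds which preserve no symplectic form, using among other things products of 4-manifolds with $S^2$. Such products have other circle actions which are symplectic. To my knowledge, excluding all actions at once has remained open.

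The smooth actions in Theorem 1 come from the h-cobordism argument familiar from [R] and [HPT], and are built in Section 2. The new part is the obstruction in Sections 3 and 4. We regard equivariant cohomology as a deformation of ordinary cohomology, as in [AP], and show that the cohomology of each 4-dimensional factor deforms separately. We then compare its signature with the Morse indices of the moment map. This comparison adapts the signature formula of Jones and Rawnsley [JR].

As an application, we determine exactly which products of simply connected projective surfaces admit a symplectic circle action. The method obstructs symmetries rather than symplectic forms, and it does not resolve the stabilized fibering problem stated as Question 2 at the end.

## 2. Constructing the smooth actions

Let $Z$ be a simply connected projective surface whose intersection form is odd and indefinite, with Betti numbers $b^\pm$, signature $\sigma$ and Euler characteristic $\chi$. Set
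$$X=b^+\,\mathbb{CP}^2\ \#\ b^-\,\overline{\mathbb{CP}}{}^2 .$$
Let $Y=S(\Lambda^-X)$ be the sphere bundle of anti-self-dual 2-forms on $X$. Recall that
$$w_2(\Lambda^-X)=w_2(X),\qquad p_1(\Lambda^-X)=3\sigma-2\chi. \tag{1}$$

**Lemma 2.** *There are diffeomorphisms $Z^k\cong X^k$ for $k\ge2$ and $\mathbb P(TZ)\times Z^{k-1}\cong Y\times X^{k-1}$ for $k\ge1$. Each of these manifolds has an effective smooth $T^{2k}$-action.*

*Proof.* The intersection forms of $Z$ and $X$ are isomorphic, so by Wall's theorem [W] there is a smooth h-cobordism $W$ between them.

The manifold $\mathbb P(TZ)$ is the sphere bundle of $\mathfrak{su}(TZ)$. This $SO(3)$-bundle has $w_2=w_2(Z)$ and $p_1=c_1^2-4c_2=3\sigma-2\chi$. Over a simply connected 4-manifold these two classes determine an $SO(3)$-bundle [DW]. Hence the extension of $\mathfrak{su}(TZ)$ over $W$ restricts to $\Lambda^-X$ on $X$. Its sphere bundle is a simply connected 7-dimensional h-cobordism, so $\mathbb P(TZ)\cong Y$.

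The product of $W$ with a closed simply connected manifold of positive dimension is also trivial by the h-cobordism theorem. We may therefore replace the factors $Z$ by $X$ one at a time.

Equivariant connected sums at fixed points of the linear actions on $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$ give an effective $T^2$-action on $X$ [OR]. After choosing an invariant metric, it lifts to $Y$. Take the product actions. $\square$

## 3. Lifting the cohomology of a 4-manifold

From now on $(M,\omega)$ is a closed simply connected symplectic $2n$-manifold with no odd cohomology. Coefficients are real unless stated otherwise. Suppose that $T=S^1$ acts nontrivially on $M$ and preserves $\omega$. After dividing by the kernel, the action is effective. It is Hamiltonian, with moment map $\mu$, and it has at least two fixed components.

Orient $M$ and each fixed component $F$ by $\omega$. Let $\lambda_F$ be the number of negative weights at $F$, so that $2\lambda_F$ is the Morse index of $\mu$. Write $R=H_T^*(M)$, an algebra over $H^*(BT)=\mathbb R[u]$. We use the following standard facts; see [AB], [K] and [TW].

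**(H1)** The module $R$ is free over $\mathbb R[u]$, and $R/uR=H^*(M)$. Restricting to the fixed set and setting $u=1$ gives an algebra isomorphism
$$\bar R:=R/(u-1)R\ \cong\ H^*(M^T).$$

**(H2)** The Poincaré polynomials satisfy $P_M(t)=\sum_F t^{2\lambda_F}P_F(t)$.

**(H3)** Suppose $x\in R$ vanishes on every fixed component where $\mu<\mu(F)$. Then $x|_F$ is a multiple of the equivariant Euler class of the negative normal bundle of $F$. This Euler class has degree $2\lambda_F$, and its coefficient of $u^{\lambda_F}$ is nonzero.

**(H4)** Equivariant integration induces a functional $\int:\bar R\to\mathbb R$. It vanishes on the image of $R^j$ for $j<2n$, and is ordinary integration on the image of $R^{2n}$. For a top degree class $a$ on $F$, extended by zero, $\int a$ is $\int_Fa$ divided by the product of the weights. In particular, $\int(\omega|_F)^{\dim_{\mathbb C}F}$ has sign $(-1)^{\lambda_F}$.

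**(H5)** The class $[\omega]$ has a lift $\tilde\omega\in R^2$ which restricts to $[\omega]|_F-\mu(F)u$ on each $F$.

Facts (H2) and (H3) also hold for $-\mu$, with positive weights in place of negative ones.

We use the same letter for an element of $R$ and its image in $\bar R$. Degrees in $\bar R$ always refer to the grading of $H^*(M^T)$. Thus $R^{2j}$ maps injectively into $H^{\le 2j}(M^T)$.

Let $X$ be a closed oriented simply connected 4-manifold with $b=b_2(X)\ge3$. Suppose that $H^*(X)$ is a graded subalgebra of $H^*(M)$ over which $H^*(M)$ is free. Let $L\subset R^2$ be the preimage of $H^2(X)$. Choose $x_1,\dots,x_b\in L$ lifting an orthogonal basis with squares $\epsilon_i=\pm1$, and put $v=\epsilon_1x_1^2$. Then $L$ has basis $u,x_1,\dots,x_b$.

**Lemma 3.** *The $\mathbb R[u]$-subalgebra $A\subset R$ generated by $L$ is free with basis $1,x_1,\dots,x_b,v$. Moreover*
$$x_ix_j-\epsilon_i\delta_{ij}v\in uL. \tag{2}$$

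*Proof.* Write $H^2(M)=H^2(X)\oplus U$. By freeness, the multiplication map
$$H^4(X)\oplus\big(U\otimes H^2(X)\big)\longrightarrow H^4(M) \tag{3}$$
is injective.

For $i\ne j$ we have $x_ix_j=u\ell_{ij}$ with $\ell_{ij}\in R^2$. Choose a third index $l$. Computing $x_ix_jx_l$ in two ways and cancelling $u$ gives $\ell_{ij}x_l=\ell_{il}x_j$. Reduce this modulo $u$ and use (3). Since $x_l$ and $x_j$ are independent, the $U$-component of $\ell_{ij}$ vanishes. Thus $\ell_{ij}\in L$.

Likewise $\epsilon_ix_i^2-\epsilon_jx_j^2=um_{ij}$ with $m_{ij}\in R^2$. Multiplying by $x_l$ gives
$$m_{ij}x_l=\epsilon_ix_i\ell_{il}-\epsilon_jx_j\ell_{jl}.$$
Modulo $u$ the right side lies in $H^4(X)$, so $m_{ij}\in L$ by (3). This proves (2).

Given $i$, choose $j\neq i$. Then $v\in\epsilon_jx_j^2+uL$ and $x_ix_j^2=u\ell_{ij}x_j$, so $x_iv\in uL\cdot L$. Hence the $\mathbb R[u]$-span of $1,x_1,\dots,x_b,v$ is closed under multiplication by $L$. These elements are independent because their reductions modulo $u$ are. $\square$

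Let $\bar A\subset\bar R$ be the image of $A$. It has basis $1,x_1,\dots,x_b,v$. Let $\tau:\bar A\to\mathbb R$ be the coefficient of $v$, so that $\ker\tau$ is the image $\bar L$ of $L$.

Consider the form $\tau(xy)$ on $\bar A$. The element $1$ is isotropic, and its orthogonal complement is $\bar L$. By (2), the form induced on $\bar L/\mathbb R1$ is the intersection form of $X$. Therefore $\tau(xy)$ is nondegenerate and has signature $\sigma(X)$.

As a subalgebra of $H^*(M^T)$, the algebra $\bar A$ is a product of local algebras $\bar A_p$ with residue field $\mathbb R$. Their units $1_p$ partition the set of fixed components. Call $X$ *inert* if there is one factor and *active* otherwise.

**Lemma 4.** *If $X$ is inert, then $\bar A$ is a graded subalgebra of $H^*(M^T)$ isomorphic to $H^*(X)$, and $\tau$ is integration over $X$. If $X$ is active, then each $\bar A_p$ is $\mathbb R$ or $\mathbb R[\varepsilon]/(\varepsilon^2)$ with $\deg\varepsilon=2$, and*
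$$\sigma(X)=\sum_{\bar A_p=\mathbb R}\operatorname{sign}\tau(1_p). \tag{4}$$

*Proof.* In the inert case each $x_i$ has the same constant term on all fixed components. Subtract a multiple of $u$ so that $x_i\in H^2(M^T)$. The left side of (2) then lies in $H^4(M^T)$, while $\bar L\subset H^{\le2}(M^T)$. So the left side is zero, which gives the relations of $H^*(X)$.

In the active case, fix $p$. By nondegeneracy, $\tau$ is nonzero on some other factor. Hence every element of $\bar A_p$ has the form $1_p\ell$ with $\ell\in\bar L$, and so $\bar A_p\subset H^{\le2}(M^T)$. The maximal ideal of $\bar A_p$ therefore lies in $H^2(M^T)$ and has square zero. It is an isotropic hyperplane for a nondegenerate form, so $\dim\bar A_p\le2$. A factor of dimension 2 has signature zero, and (4) follows. $\square$

For inert $X$ we always choose the lifts $x_i$ as in this proof.

## 4. Understanding the fixed point sets

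We now apply Section 3 to all the 4-dimensional factors $X_1,\dots,X_k$ of our examples. This gives algebras $A_i$ and functionals $\tau_i$. Let $I$ be the set of active factors and $J$ the set of inert ones. Put
$$m=|I|,\qquad r=2|J|,\qquad H_J=\bigotimes_{j\in J}H^*(X_j).$$
Let $\int_J$ denote integration on $H_J$, whose top degree is $2r$. By Lemma 4,
$$\bar A_I:=\bigotimes_{i\in I}\bar A_i=\prod_P D_P ,\qquad P=(p_i)_{i\in I},$$
where each $D_P$ is a tensor product of copies of $\mathbb R$ and $\mathbb R[\varepsilon]/(\varepsilon^2)$. Write $1_P$ for the unit of $D_P$ and $\tau=\bigotimes_{i\in I}\tau_i$.

### 4.1. Products

**Proposition 5.** *Let $X_1,\dots,X_k$ be closed oriented simply connected 4-manifolds with $b^+(X_i)\ge2$ and $b^-(X_i)\ge2$. Then no symplectic form on $M=X_1\times\dots\times X_k$ is preserved by a nontrivial circle action.*

*Proof.* Suppose there is such an action. Products of the bases in Lemma 3 form a basis of $R$, so $\bar R=\bar A_I\otimes H_J$. Only one of these products has degree $2n$. Hence $\int$ is a nonzero multiple of $\tau\otimes\int_J$.

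The fixed components correspond to the indices $P$, and $H^*(F_P)=D_P\otimes H_J$ as graded algebras. There are at least two fixed components, so $I\ne\emptyset$.

Write $\tilde\omega=\omega_I+\omega_J$, where $\omega_J\in H_J^2$ and $\omega_I$ comes from the active factors. If $D_P=\mathbb R$, then $[\omega]|_{F_P}=\omega_J$. Applying (H4) to $1_P\omega_J^{\,r}$ gives
$$(-1)^{\lambda_{F_P}}=\pm\prod_{i\in I}\operatorname{sign}\tau_i(1_{p_i}),$$
with the sign $\pm$ independent of $P$. If $D_P\ne\mathbb R$, then the Poincaré polynomial of $F_P$ is divisible by $1+t^2$.

Now put $t=\sqrt{-1}$ in (H2) and use (4). With $b_i=b_2(X_i)$ we obtain
$$\prod_{i=1}^k(2-b_i)=\pm\prod_{i\in I}\sigma(X_i)\prod_{j\in J}(2-b_j). \tag{5}$$
Thus $\prod_{I}(b_i-2)=\prod_I|\sigma(X_i)|$. This is impossible, since $|\sigma(X_i)|\le b_i-4$. $\square$

### 4.2. Sphere bundles have no active factors

Let $V$ be an $SO(3)$-bundle over a closed oriented simply connected 4-manifold $X$ with $b=b_2(X)\ge3$, and let
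$$M=S(V)\times X^{k-1},\qquad n=2k+1 .$$
This is a sphere bundle over $X^k$. Both sides of (H2) now vanish at $t=\sqrt{-1}$, so a different count is needed.

Let $h_0$ be the Euler class of the vertical tangent bundle. Then $H^*(M)$ is free over $H^*(X^k)$ with basis $1,h_0$, and
$$h_0^2=p_1(V),\qquad h_0\equiv w_2(V)\pmod 2 .$$
Let $A\subset R$ now denote the algebra generated by $A_1,\dots,A_k$. For any lift $h$ of $h_0$ we have $R=A\oplus Ah$. The coefficient of $h$ in $h^2$ is a multiple of $u$. After adding a multiple of $u$ to $h$, we may therefore assume that
$$h^2=g=p\,v_1+u\ell,\qquad p=\langle p_1(V),[X]\rangle,\quad \ell\in A^2. \tag{6}$$
By (H4) there is a constant $\kappa\ne0$ such that, for $s\in\bar A_I$ and $a\in H_J$,
$$\int sa=0,\qquad \int sah=\kappa\,\tau(s)\int_Ja. \tag{7}$$

The part of $\bar R$ over an index $P$ is $(D_P\otimes H_J)[h]/(h^2-g_P)$, where $g_P=1_Pg$. If $g_P$ has zero constant term, this algebra is local. Otherwise the constant term is positive, being a real square, and the algebra is a product of two copies of $D_P\otimes H_J$.

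Thus one or two fixed components lie over $P$. Let $F_P^-$ be a lowest and $F_P^+$ a highest one; they coincide in the local case. The graded algebra $D_P\otimes H_J$ injects into the cohomology of each.

**Lemma 6.** *There is a constant $c_k$, depending only on $k$, such that every factor is inert whenever $\min(b^+(X),b^-(X))>c_k$.*

*Proof.* Suppose $m\ge1$. Implied constants below depend only on $k$. Call $P$ *regular* if $D_P=\mathbb R$, the component $F_P^-$ has exactly $m$ negative weights, and $F_P^+$ has exactly $m$ positive weights. We show that almost all $P$ are regular and that $\tau(1_P)$ has the same sign for all regular $P$.

*Step 1: counting regular indices.* Write $\lambda_P=\lambda_{F_P^-}$, and order the indices by increasing $\mu(F_P^-)$.

Let $x\neq0$ be an element of degree $2m$ in the subalgebra $A_I\subset R$ generated by the active factors. Let $P$ be the first index with $1_Px\ne0$. Every fixed component below $F_P^-$ lies over an earlier index, so (H3) applies. It shows that the lowest nonzero term of $1_Px\in D_P$ has degree at most $2(m-\lambda_P)$. Consequently the truncation map
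$$A_I^{2m}\longrightarrow\bigoplus_PD_P^{\le2(m-\lambda_P)}$$
is injective. Its domain has dimension at least $b^m$.

Next, $H^*(F_P^-)$ contains $D_P\otimes H_J^{2(k-m)}$, and $\dim H_J^{2(k-m)}\ge b^{k-m}$. By (H2),
$$b^{k-m}\sum_P\dim D_P^{<2(m-\lambda_P)}\le\dim H^{<2k}(M)\le2\big((b+2)^k-b^k\big)=O(b^{k-1}).$$
Combining the two estimates with $\sum_P\dim D_P=(b+2)^m$ gives
$$\sum_P\Big(\dim D_P-\dim D_P^{2(m-\lambda_P)}\Big)=O(b^{m-1}).$$
Unless $D_P=\mathbb R$ and $\lambda_P=m$, the term indexed by $P$ is at least $\frac12\dim D_P$. Repeating the argument with $-\mu$, we conclude that
$$\sum_{P\text{ not regular}}\dim D_P=O(b^{m-1}). \tag{8}$$

*Step 2: comparing signs.* Write $\tilde\omega=\omega_I+\omega_J+\nu h$. Here $\nu\ne0$ because $[\omega]^n\ne0$. For regular $P$, equation (6) gives
$$g_P=\alpha_P+y+q,\qquad \alpha_P\in\mathbb R,\quad y\in H_J^2,\quad q\in H_J^4,$$
where $y$ and $q$ do not depend on $P$. There are two cases.

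(a) Suppose $\alpha_P=0$. There is one component $F$ over $P$, and $h|_F\in H^2(F)$. Hence $y=0$ and $H^*(F)=H_J[h]/(h^2-q)$. So $F$ has complex dimension $r+1$, and $[\omega]|_F=\omega_J+\nu h$. By (H4), the number
$$\int1_P(\omega_J+\nu h)^{r+1}=C\,\tau(1_P) \tag{9}$$
has sign $(-1)^m$. By (7), the constant $C$ is independent of $P$. If $q=0$, then $C=(r+1)\kappa\nu\int_J\omega_J^{\,r}$.

(b) Suppose $\alpha_P\ne0$. There are two components, each with cohomology $H_J$. The class $h$ restricts to $w+z$ on $F_P^-$ and to $-(w+z)$ on $F_P^+$, where $w\in\mathbb R\setminus\{0\}$ and $z\in H_J^2$. Comparing degrees in $h^2=g_P$, and using (H5), gives
$$2wz=y,\qquad z^2=q,\qquad \nu w>0. \tag{10}$$

The idempotents of $F_P^-$ and $F_P^+$ are $\frac12\big(1\pm h(w+z)^{-1}\big)1_P$, respectively. The symplectic classes on these components are $\omega_J\pm\nu z$. Their numbers of negative weights are $m$ and $n-r-m=m+1$. By (7) and (H4), the numbers
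$$\pm\frac{\kappa\,\tau(1_P)}{2w}\int_J(\omega_J\pm\nu z)^r$$
have signs $\pm(-1)^m$. Since $\nu w>0$, it follows that
$$\kappa\nu\,\tau(1_P)\int_J(\omega_J\pm\nu z)^r\quad\text{has sign }(-1)^m\text{ for both choices of }\pm. \tag{11}$$

If $q=0$, then $z^2=0$, and we add the two expressions in (11). In both cases (a) and (b) we find that $\kappa\nu\,\tau(1_P)\int_J\omega_J^{\,r}$ has sign $(-1)^m$. So the sign of $\tau(1_P)$ is independent of $P$.

If $q\ne0$, then case (a) forces $y=0$ and case (b) forces $y\ne0$. Thus only one of the cases occurs. In case (a), the sign of $\tau(1_P)$ is constant by (9). In case (b), the equations $y^2=4w^2q$ and (10) determine $w$ and $z$ independently of $P$, so the sign is constant by (11).

*Step 3: conclusion.* The form $\tau(xy)$ on $\bar A_I$ has signature $\sigma(X)^m$. By Step 2 it is definite on the span of the regular $1_P$. This span is an orthogonal summand, and by (8) it has codimension $O(b^{m-1})$. Hence $|\sigma(X)|^m\ge b^m-O(b^{m-1})$. On the other hand,
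$$b^m-|\sigma(X)|^m\ge b^{m-1}\big(b-|\sigma(X)|\big)=2b^{m-1}\min(b^+,b^-).$$
So $\min(b^+,b^-)$ is bounded in terms of $k$. $\square$

### 4.3. Actions for which every factor is inert

It remains to consider actions that behave cohomologically like a rotation of the fibers.

**Lemma 7.** *If every factor of $M=S(V)\times X^{k-1}$ is inert, then there is a class $y\in H^2(X;\mathbb Z)$ with $y\equiv w_2(V)\pmod 2$ and $y^2=p_1(V)$.*

*Proof.* In this case $\bar R=H^*(X^k)[h]/(h^2-g)$. There are at least two fixed components. Hence there are exactly two, $F^-$ and $F^+$, and each has the cohomology of $X^k$. They have real codimension 2. Since the action is effective, their normal weights are $+1$ and $-1$.

Choose an arc from $F^-$ to $F^+$ whose interior misses the fixed set and which is a normal geodesic near both ends, for an invariant metric. Its orbit is an equivariant map of a rotating sphere into $M$. Let $\Gamma\in H_2(M;\mathbb Z)$ be the class of this sphere. If $f_\pm$ is the Poincaré dual of $F^\pm$, then $f_\pm(\Gamma)=1$.

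Every class in $H^2(X^k)$ has an equivariant lift whose constant terms on $F^-$ and $F^+$ are both zero. By localization on the sphere, such a class vanishes on $\Gamma$. Thus $\Gamma$ is an integer multiple of the fiber class of $M\to X^k$. Since $f_\pm(\Gamma)=1$, the multiple is $\eta=\pm1$.

The class $h_0$ takes the value 2 on the fiber, so
$$2\eta f_\pm=h_0+y_\pm,\qquad y_\pm\in H^2(X^k;\mathbb Z).$$
As $H^2(X^k;\mathbb Z)$ is a direct summand of $H^2(M;\mathbb Z)$, reduction modulo 2 gives $y_\pm\equiv w_2(V)$.

The two fixed components are disjoint, so $f_+f_-=0$. That is,
$$p_1(V)+y_+y_-+(y_++y_-)h_0=0 .$$
Therefore $y_-=-y_+$ and $y_+^2=p_1(V)$. Restrict $y_+$ to the first factor of $X^k$. $\square$

### 4.4. Proof of Theorem 1

A smooth surface $Z\subset\mathbb{CP}^3$ of degree $d$ is simply connected, with
$$b_2=d^3-4d^2+6d-2,\qquad b^+=2\binom{d-1}{3}+1 .$$
For odd $d\ge5$ the number $b_2$ is odd. So the intersection form is odd and $b^-$ is even. Both $b^+$ and $b^-$ are at least 9, and both tend to infinity with $d$. Lemma 2 gives statement (1).

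For $n=2k$, statement (2) is Proposition 5.

For $n=2k+1$, choose $d$ so that $\min(b^+,b^-)>c_k$. By Lemma 2, $M\cong S(\Lambda^-X)\times X^{k-1}$. Suppose a nontrivial circle action preserves a symplectic form on $M$. By Lemmas 6 and 7 and equation (1), there is a characteristic class $y\in H^2(X;\mathbb Z)$ with $y^2=3\sigma-2\chi$. Since $b^-$ is even,
$$y^2-\sigma=2(\sigma-\chi)=-4(1+b^-)\equiv4\pmod 8 .$$
But the square of a characteristic element of a unimodular form is congruent to the signature modulo 8. This contradiction proves the theorem. $\square$

## 5. Applications and examples

### 5.1. An application

For products of surfaces the obstruction in Proposition 5 is the only one.

**Corollary 8.** *Let $Z_1,\dots,Z_k$ be simply connected smooth projective surfaces, with $k\ge2$. Then $Z_1\times\dots\times Z_k$ has a symplectic form preserved by a nontrivial circle action if and only if $p_g(Z_i)=0$ for some $i$.*

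*Proof.* Suppose $p_g(Z_i)>0$, so that $b^+\ge3$. Then $c_1^2<3c_2$. For surfaces of general type this is the Miyaoka–Yau inequality, whose equality case is a ball quotient; for the others, $c_1^2\le0$ [BHPV]. The inequality reads $b^+<2b^-+1$, so $b^-\ge2$. If this holds for every $i$, Proposition 5 applies.

Conversely, suppose $p_g(Z_i)=0$, so that $b^+=1$. If the intersection form is odd, it is the form of a toric blow-up of $\mathbb{CP}^2$. If it is even, then $Z_i$ is minimal, so $c_1^2=9-b^-\ge0$. Rohlin's theorem then gives $b^-=1$, and the form is that of $S^2\times S^2$. As in Lemma 2, we may replace $Z_i$ by a toric surface without changing the diffeomorphism type of the product. $\square$

### 5.2. Example 1

Let $Z$ be a quintic surface, so that $b_2=53$ and $\sigma=-35$. The variety $Z\times Z$ has ample canonical bundle. It is diffeomorphic to the square of $9\mathbb{CP}^2\#44\overline{\mathbb{CP}}{}^2$, and so has an effective smooth $T^4$-action. For a symplectic circle action, equation (5) would say either $51=35$ or $51^2=35^2$.

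### 5.3. Example 2

The parity of $b^-$ matters in odd complex dimension. If $Z$ is a K3 surface, then $b^-=19$, and $\mathfrak{su}(TZ)$ has $w_2=0$ and $p_1=-96$. The K3 lattice contains a class $y'$ of square $-24$. So $\mathfrak{su}(TZ)$ is topologically the sum of a trivial real line bundle and a complex line bundle with first Chern class $2y'$. Rotation of the fibers of $\mathbb P(TZ)$ then preserves a symplectic form obtained by minimal coupling.

### 5.4. Remarks

Together with the 4-dimensional results cited in the introduction, Theorem 1 shows:

**1.** *Every closed symplectic manifold of dimension at most 4 with a nontrivial smooth circle action has a symplectic circle action for some symplectic form.*

**2.** *This fails in every even dimension at least 6, even among simply connected projective varieties.*

Two problems are left open here.

**Question 1.** *For odd $n$, can the rank of the torus in Theorem 1 be raised from $n-1$ to $n$?*

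**Question 2.** *Let $N$ be a closed oriented 3-manifold with $b_1(N)>0$ which does not fiber over the circle. Is there a closed manifold $F$ such that the smooth manifold $S^1\times N\times F$ admits a symplectic form?*
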